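\documentclass{amsart}
\usepackage[letterpaper, margin=1.4in]{geometry}
\usepackage{amssymb, mathtools, stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\hH}{\hat{H}}
\newcommand{\inner}[1]{\langle #1 \rangle}
\newcommand{\corr}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\Corr}[1]{\Big\langle\!\!\Big\langle #1 \Big\rangle\!\!\Big\rangle}
\newcommand{\formal}[1]{\llbracket #1 \rrbracket}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
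\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{assumption}[dummy]{Assumption}

\begin{document}
\title[A direct proof of the open WDVV equation]{A direct proof of the open WDVV equation for toric Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu and Zong showed that the closed and disk potentials of a toric Calabi-Yau 3-fold with an outer Aganagic-Vafa brane combine into a semi-simple formal Frobenius manifold. We give a short proof which stays on the 3-fold: an explicit change of coordinates removes the disk potential from the product. We also show that the product of their second structure, a flat $F$-manifold, is not associative for the resolved conifold, and we prove a corrected statement.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
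\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{WDVV equations and Frobenius structures}
The WDVV equation says that the third derivatives of the genus-zero Gromov-Witten potential are the structure constants of an associative product. Dubrovin \cite{Dub96} turned this into the notion of a Frobenius manifold. We use the following formal version.

\begin{definition}\label{def:Frob}
Let $K$ be a commutative $\bC$-algebra, let $\cO$ be a power series ring over $K$ in finitely many variables $t^a$, and let $\cT$ be the free $\cO$-module on the vector fields $\partial_a=\partial/\partial t^a$. A constant nondegenerate symmetric pairing $(-,-)$ on $\cT$ and a potential $F\in\cO$ define a commutative product by
$$
(\partial_a\star\partial_b,\partial_c)=\partial_a\partial_b\partial_cF.
$$
They form a \emph{formal Frobenius manifold over $K$} if $\star$ is associative and has a unit with constant coefficients. It is \emph{semi-simple} if $\cT$ has an $\cO$-basis of orthogonal idempotents.
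\end{definition}

Without a pairing, one starts from a \emph{vector potential} $(F^a)$ and sets $\partial_a\star\partial_b=\sum_c\partial_a\partial_bF^c\,\partial_c$. Let $\nabla$ be the connection for which the $\partial_a$ are flat. One speaks of a \emph{flat formal $F$-manifold}, possibly without unit, if $\nabla-z^{-1}\star$ is symmetric and flat for all $z$. The torsion and the $z^{-1}$-term of the curvature vanish because partial derivatives commute, so the only condition is
\begin{equation}\label{eqn:oriented}
\sum_\mu\partial_i\partial_\mu F^j\cdot\partial_k\partial_lF^\mu=\sum_\mu\partial_k\partial_\mu F^j\cdot\partial_i\partial_lF^\mu\qquad\text{for all }i,j,k,l.
\end{equation}

\subsubsection{Open WDVV equations for toric Calabi-Yau 3-folds}
Equations of WDVV type for disk invariants with boundary point constraints were proved in \cite{HS,ST24}. Yu and Zong \cite{YZ} found counterparts for an outer Aganagic-Vafa brane $L$ in a toric Calabi-Yau 3-fold $X$. Their proof passes to a toric Calabi-Yau 4-fold through the open/closed correspondence of Liu and Yu \cite{LY21,LY22}. They analyze the poles of its potential in two equivariant parameters, extract a list of identities from its WDVV equation, and reassemble these case by case. We know of no other proof in the literature.

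\subsubsection{Descendants and symmetries of the WDVV equation}
Our proof draws on two older ideas. The first is that localization expresses disk invariants as one-point descendant invariants of $X$. This goes back to Katz-Liu \cite{KL01} and Graber-Zaslow \cite{GZ02}, and was developed for general $X$ by Fang-Liu \cite{FL13} and Brini \cite{Brini12}. Brini also used the quantum differential equation to compute open amplitudes.

The second is due to Chen, Kontsevich and Schwarz \cite{CKS05}, in their description of Givental's loop group action \cite{Givental04}. They deform a WDVV potential to first order by products of solutions of the quantum differential equation at opposite values of $z$, and observe that the structure constants vary by a change of coordinates. The deformation in \cite{YZ} has this shape (Remark \ref{rmk:CKS}). We prove directly what we need from both ideas.

\subsection{Statement of the main results}
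Let $X$ be a smooth toric Calabi-Yau 3-fold with $m$ torus-fixed points, and let $L$ be an outer Aganagic-Vafa brane with framing $f$. We write
$$
F_0=F_0^{X,T'}\big|_{\su_2=f\su_1},\qquad W=F_{0,1}^{X,(L,f)},\qquad G=\int F_{0,1}^{X,(L,f)}
$$
for the closed potential, the disk potential, and the antiderivative of the disk potential in the open variable $t^o$. The right sides are in the notation of \cite{YZ}. These are power series in $t^1,\dots,t^m,t^o$ over the equivariant Novikov ring $\Lambda$ of $(X,L)$. Let $h$ be the equivariant Poincar\'e pairing, extended by $h_{oo}=1$ and $h_{io}=0$. It is diagonal in these coordinates. The definitions are recalled in Sections \ref{sect:Geometry} and \ref{sect:GW}.

\subsubsection{A formal Frobenius manifold}
Let $\epsilon^2=0$ and $\hH_1=\Spec(\Lambda[\epsilon]\formal{t^1,\dots,t^m,t^o})$. Our main purpose is to reprove \cite[Theorem 1.6]{YZ}, for every framing at which $h$ is defined.

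\begin{theorem}[See Theorem \ref{thm:Frob}]\label{thm:main}
The pairing $h$ and the potential
$$
F=-\frac{\su_1}{6}(t^o)^3+F_0+\epsilon G
$$
make $\hH_1$ a semi-simple formal Frobenius manifold over $\Lambda[\epsilon]$.
\end{theorem}

At $\epsilon=0$, the product is that of the quantum cohomology of $X$ times an algebra of rank one. We show in Proposition \ref{prop:trivial} that the product defined by $F$ is its pullback under
\begin{equation}\label{eqn:change}
t^i\mapsto t^i+\frac{\epsilon}{\su_1}h^{ii}\partial_iW,\qquad t^o\mapsto t^o-\frac{\epsilon}{\su_1}\partial_oW.
\end{equation}
Associativity and semi-simplicity follow together. The inputs are the definition of the disk invariants and the standard genus-zero equations for $X$. The 4-fold, the open/closed correspondence and the extraction of polar coefficients are not needed.

\subsubsection{A flat formal $F$-manifold}
Let $\hH_2=\Spec(\Lambda\formal{t^1,\dots,t^m,t^o})$. The second structural statement of Yu and Zong \cite[Proposition 1.8, Theorem 1.9]{YZ} is that
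\begin{equation}\label{eqn:YZvector}
F^i=h^{ii}\partial_i\big(F_0+G|_{t^o=0}\big)\quad(i=1,\dots,m),\qquad F^o=W|_{t^o=0}
\end{equation}
is the vector potential of a flat $F$-manifold on $\hH_2$. This is false as stated.

\begin{proposition}[See Proposition \ref{prop:counter}]
For an outer brane in the resolved conifold, the vector potential \eqref{eqn:YZvector} violates \eqref{eqn:oriented} for every framing at which $h$ is defined.
\end{proposition}

What is missing is the contribution of curves with two or more boundary components.

\begin{theorem}[See Theorem \ref{thm:F}]
After these contributions are added to \eqref{eqn:YZvector} as in Definition \ref{def:vector}, or alternatively after $G$ is deleted from \eqref{eqn:YZvector}, $\hH_2$ is a flat formal $F$-manifold without unit over $\Lambda$, and $\partial_o$ is nilpotent.
\end{theorem}

\subsection{Outline of the paper}
Sections \ref{sect:Geometry} and \ref{sect:GW} set up the geometry and the potentials. In Section \ref{sect:closedFrob}, we derive two linear equations for the disk potential from the closed theory of $X$. In Section \ref{sect:FrobStr}, we deduce Theorem \ref{thm:main}, and in Section \ref{sect:FStr} we treat the $F$-manifold. Appendix \ref{appdx} checks that the potentials can be restricted to $\su_2=f\su_1$. The statement of Theorem \ref{thm:main} presupposes this, and its proof makes no other use of the appendix.

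\section{Geometric setup}\label{sect:Geometry}
In this section, we fix notation for the pair $(X,L)$. Our hypotheses cover the setting of \cite[Section 2.2]{YZ}. In particular, $X$ need not be semi-projective.

\subsection{Open geometry}
Let $X$ be a smooth quasi-projective toric Calabi-Yau 3-fold whose maximal cones are all 3-dimensional. Let $T'\cong(\bC^*)^2$ be the subtorus preserving the holomorphic volume form, and let $p_1,\dots,p_m$ be the fixed points. At each $p_i$, the three tangent weights of $T'$ sum to zero and are pairwise linearly independent.

An outer Aganagic-Vafa brane $L\cong S^1\times\bC$ is invariant under the maximal compact subgroup of $T'$ (see \cite[Section 2]{FL13}). It meets exactly one invariant line $l\cong\bC$, in a circle which bounds a disk $B\subset l$. We let $p_1$ be the center of $B$. The tangent weights at $p_1$ are denoted by $\su_1,\su_2,-\su_1-\su_2$, with $\su_1$ along $l$. A framing $f\in\bZ$ specifies the restriction $\su_2=f\su_1$.

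\begin{assumption}\label{assump:f}
No tangent weight at a fixed point vanishes when $\su_2=f\su_1$.
\end{assumption}

\subsection{Equivariant cohomology and bases}
Let $\Delta_i$ be the product of the tangent weights at $p_i$, and let $\phi_i=[p_i]/\Delta_i$. These classes form a basis of the localized $T'$-equivariant cohomology of $X$, and
$$
\phi_i\cup\phi_j=\delta_{ij}\phi_i,\qquad\sum_i\phi_i=1,\qquad(\phi_i,\phi_j)=\delta_{ij}/\Delta_i.
$$
The pairing $h$ is diagonal, with inverse
$$
h^{ii}=\Delta_i\big|_{\su_2=f\su_1}\quad(i=1,\dots,m),\qquad h^{oo}=1.
$$
Thus Assumption \ref{assump:f} says exactly that $h$ is defined. It excludes finitely many $f$.

\section{Gromov-Witten theory}\label{sect:GW}
In this section, we define the potentials and write the disk potential in terms of descendants.

\subsection{Closed invariants}\label{sect:closedGW}
Let $E(X)$ be the semigroup of effective curve classes. For insertions $\alpha_j$ of the form $\gamma\psi^k$, let $\inner{\alpha_1,\dots,\alpha_n}_{0,n,\beta}\in\bC(\su_1,\su_2)$ be the descendant invariant defined by virtual localization on $\Mbar_{0,n}(X,\beta)$ \cite{GP99,Liu13}. It is zero if $\beta=0$ and $n<3$. With $t=\sum_{i=1}^mt^i\phi_i$, put
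$$
\corr{\alpha_1,\dots,\alpha_r}=\sum_{\beta\in E(X)}\sum_{n\ge0}\frac{Q^\beta}{n!}\inner{\alpha_1,\dots,\alpha_r,t,\dots,t}_{0,r+n,\beta}.
$$
The case $r=0$ is the closed potential $F_0^{X,T'}$. The restriction of the $J$-function to $p_1$ is
$$
J(z)=z+t^1+\Corr{\frac{[p_1]}{z-\psi}}.
$$

Suppose that a marked point maps to $p_1$ on some component of the fixed locus. Its $\psi$-class there is either nilpotent or equal to $-w/k$, where $k\geq1$ and $w$ is the weight at $p_1$ of a \emph{compact} invariant line. Since $l$ is not compact, $w$ is not proportional to $\su_1$. An invariant with insertions $[p_1]/(z_j-\psi)$ is therefore the expansion at infinity of a rational function of the $z_j$, which can be evaluated at $z_j=\su_1/d_j$ for any $d_j\in\bZ_{>0}$. Identities between the expansions remain true after this evaluation.

\subsection{Open invariants}
The disk invariant $\inner{\gamma_1,\dots,\gamma_n}^{X,L}_{\beta+d[B]}$, for $d>0$, is defined by localization. It is the integral of $\prod_j\ev_j^*\gamma_j/e(N^{\mathrm{vir}})$ over the locus of stable disks of class $\beta+d[B]$, with $n$ interior marked points, that are fixed by the compact torus (see \cite{KL01,FLT22} and \cite[Section 3.2]{YZ}). Let $D_d=\inner{1}^{X,L}_{d[B]}$. This is the contribution of the cover $\zeta\mapsto\zeta^d$ of $B$, marked at its center. The following lemma is known \cite{GZ02,FL13,Brini12}.

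\begin{lemma}\label{lem:disk}
For every $d>0$,
$$
\sum_{\beta\in E(X)}\sum_{n\ge0}\frac{Q^\beta}{n!}\inner{\underbrace{t,\dots,t}_n}^{X,L}_{\beta+d[B]}=D_d\,J(\su_1/d).
$$
\end{lemma}

\begin{proof}
A fixed stable disk contains the cover $\zeta\mapsto\zeta^d$ of $B$. The only possible special point on this component is the center, where the tangent weight is $z=\su_1/d$. The three possibilities for the center give the three terms of $J(z)$.

If the center is a marked point, the contribution is $D_d\,t|_{p_1}=D_dt^1$. If it is not special, the infinitesimal automorphisms that move it supply a factor $z$, and the contribution is $D_dz$. If it is a node, the rest of the curve is an arbitrary fixed point of $\Mbar_{0,n+1}(X,\beta)$ whose extra marked point maps to $p_1$. The inverse Euler class is then the product of those of the two pieces, of $\Delta_1$ from the normalization sequence, and of $1/(z-\psi)$ from smoothing the node. The class $\ev^*[p_1]$ restricts to $\Delta_1$ on these fixed components and to zero on the others. So these maps contribute $D_d\corr{[p_1]/(z-\psi)}$.
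\end{proof}

The value of $D_d$ is not used in the proof of Theorem \ref{thm:main}. For Section \ref{sect:FStr} and Appendix \ref{appdx}, we recall it from \cite{KL01} and \cite[Section 3]{FL13}, with a sign that depends on orientation conventions:
\begin{equation}\label{eqn:Dd}
D_d=\pm\frac{\prod_{a=1}^{d-1}(d\su_2+a\su_1)}{d!\,\su_1^d}.
\end{equation}

\subsection{Weight restriction and potentials}
Let $\sfb_d=D_d[p_1]/(\su_1/d-\psi)$ be the insertion that attaches a disk of winding number $d$.

\begin{lemma}\label{lem:regular}
Every closed invariant whose insertions are taken from the $\phi_i$ and the $\sfb_d$ is regular along $\su_2=f\su_1$.
\end{lemma}

The proof is in Appendix \ref{appdx}. Let $\Lambda$ be the ring of formal series in the monomials $Q^\beta\sX_0^d$, with $\beta\in E(X)$ and $d\ge0$, over $\bC(\su_1)$. Let $F_0$ and $W^{(d)}$ be the restrictions of $F_0^{X,T'}$ and $D_dJ(\su_1/d)$ to $\su_2=f\su_1$. By Lemma \ref{lem:disk}, the disk potential and its antiderivative are
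\begin{equation}\label{eqn:WG}
W=\sum_{d>0}(e^{t^o}\sX_0)^d\,W^{(d)},\qquad G=\sum_{d>0}\frac{(e^{t^o}\sX_0)^d}{d}\,W^{(d)}.
\end{equation}

\section{Frobenius structures on closed Gromov-Witten theory}\label{sect:closedFrob}
In this section, we recall the universal genus-zero equations and apply them to $F_0$ and $W$.

\subsection{Universal equations}
We use the following standard identities, in which $\gamma,\gamma'$ are cohomology classes and $k\ge0$; see \cite{Givental96,Givental04}, and \cite[Section 2]{CCIT15} for non-compact targets.
\begin{itemize}
\item \emph{String equation:} $\corr{1,\gamma}=(\gamma,t)$ and $\corr{1,\gamma\psi^{k+1}}=\corr{\gamma\psi^k}$. In particular, $\corr{1,\gamma,\gamma'}=(\gamma,\gamma')$.
\item \emph{Topological recursion relation:}
$$
\corr{\gamma\psi^{k+1},\phi_i,\phi_j}=\sum_{\nu=1}^m\corr{\gamma\psi^k,\phi_\nu}\,\Delta_\nu\,\corr{\phi_\nu,\phi_i,\phi_j}.
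$$
\item \emph{WDVV equation:} the sum $\sum_{\nu=1}^m\corr{\alpha_1,\alpha_2,\phi_\nu}\Delta_\nu\corr{\phi_\nu,\alpha_3,\alpha_4}$ is symmetric in $\alpha_1,\dots,\alpha_4$. Here the $\alpha_j$, and also $t$, may contain descendants.
\end{itemize}
They come from equivariant relations among $\psi$-classes and boundary divisors. Properness is needed only to integrate these relations, so they hold for invariants defined by localization whenever the fixed loci are proper, as they are for $X$.

\subsection{The undeformed product}
From now on, $\cT$ is the module of vector fields on $\hH_1$, the indices $a,b,c$ run through $1,\dots,m,o$, and subscripts on $W$ and $G$ denote partial derivatives. Put
$$
F_{\red}=-\frac{\su_1}{6}(t^o)^3+F_0,\qquad C_{abc}=\partial_a\partial_b\partial_cF_{\red},\qquad\partial_a\circ\partial_b=\sum_cC_{abc}h^{cc}\partial_c.
$$
We separate the closed directions from the open one by the signs $s_1=\dots=s_m=1$ and $s_o=-1$. Then
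\begin{equation}\label{eqn:block}
C_{abc}=0\quad\text{unless}\quad s_a=s_b=s_c.
\end{equation}

\begin{lemma}\label{lem:closed}
The product $\circ$ is associative, has the unit $\one=\sum_{i=1}^m\partial_i-\su_1^{-1}\partial_o$, and has a basis of orthogonal idempotents.
\end{lemma}

\begin{proof}
By \eqref{eqn:block}, the algebra is the direct product of the span of the idempotent $-\su_1^{-1}\partial_o$ and the quantum cohomology of $X$. The latter is associative with unit $\sum_i\partial_i$, by the WDVV and string equations. Modulo the $Q^\beta$ with $\beta\ne0$, its product is $\partial_i\circ\partial_j=\delta_{ij}\partial_i$. The coefficient ring is complete for the filtration by the degree of $\beta$ against an ample class, so this basis of orthogonal idempotents lifts (cf. \cite[Lemma 16]{LP}).
\end{proof}

\subsection{Linear equations for the disk potential}

\begin{proposition}\label{prop:linear}
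We have $\one(G)=0$, and for all $a,b\in\{1,\dots,m,o\}$,
\begin{equation}\label{eqn:key}
(\partial_a\circ\partial_b)\,W=\frac{s_a+s_b}{2}\,\su_1G_{ab}.
\end{equation}
\end{proposition}

\begin{proof}
Write $z/(z-\psi)=1+\psi/(z-\psi)$ and recall that $[p_1]=\Delta_1\phi_1$. For $i,j\le m$, the string equation and the topological recursion relation give
\begin{align*}
z\sum_{i=1}^m\partial_iJ&=z+\corr{1,[p_1]}+\Corr{1,\frac{[p_1]\psi}{z-\psi}}=J,\\
z\,\partial_i\partial_jJ&=\sum_{\nu=1}^m\Big(\delta_{1\nu}+\Corr{\frac{[p_1]}{z-\psi},\phi_\nu}\Big)\Delta_\nu\corr{\phi_\nu,\phi_i,\phi_j}
=\sum_{\nu=1}^m\partial_\nu J\cdot\Delta_\nu\corr{\phi_\nu,\phi_i,\phi_j}.
\end{align*}
Set $z=\su_1/d$, multiply by $D_d$, and restrict to $\su_2=f\su_1$. We obtain
\begin{equation}\label{eqn:QDE}
\sum_{i=1}^m\partial_iW^{(d)}=\frac{d}{\su_1}W^{(d)},\qquad(\partial_i\circ\partial_j)\,W^{(d)}=\frac{\su_1}{d}\,\partial_i\partial_jW^{(d)}.
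\end{equation}
By \eqref{eqn:WG}, the first identity gives $\one(G)=0$, and the second gives \eqref{eqn:key} for $a,b\neq o$. If exactly one of $a,b$ is $o$, both sides of \eqref{eqn:key} vanish. If $a=b=o$, both sides equal $-\su_1W_o$.
\end{proof}

\section{Frobenius structures on open Gromov-Witten theory}
In this section, we prove the results stated in the introduction.

\subsection{A formal Frobenius structure}\label{sect:FrobStr}
Let $\star$ be the product on $\cT$ defined by $h$ and $F=F_{\red}+\epsilon G$.

\subsubsection{The change of coordinates}
In this subsection, sums over $\nu$ run through $1,\dots,m,o$. The change of coordinates \eqref{eqn:change} is generated by the vector field
$$
V=\frac{1}{\su_1}\sum_\nu s_\nu h^{\nu\nu}W_\nu\,\partial_\nu.
$$
It acts on $\cT$ by $\Theta(\xi)=\xi+\epsilon[V,\xi]$, which is a bijection with inverse $\xi\mapsto\xi-\epsilon[V,\xi]$.

\begin{proposition}\label{prop:trivial}
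For all $\xi,\eta\in\cT$, we have $\Theta(\xi)\star\Theta(\eta)=\Theta(\xi\circ\eta)$.
\end{proposition}

\begin{proof}
Since $\epsilon^2=0$, the claim is that $\xi\star\eta=\xi\circ\eta+\epsilon M(\xi,\eta)$, where
$$
M(\xi,\eta)=[V,\xi\circ\eta]-[V,\xi]\circ\eta-\xi\circ[V,\eta].
$$
This is the Lie derivative of $\circ$, hence a tensor. So it suffices to show that $(M(\partial_a,\partial_b),\partial_c)=G_{abc}$. Put
$$
P_{ab|c}=\frac1{\su_1}\sum_\nu C_{ab\nu}h^{\nu\nu}W_{\nu c}.
$$
Expand the three brackets, and use \eqref{eqn:block} to replace $s_\nu$ by $s_c$ in the last two. This gives
\begin{equation}\label{eqn:Lie}
(M(\partial_a,\partial_b),\partial_c)=V(C_{abc})+s_c\big(-P_{ab|c}+P_{bc|a}+P_{ac|b}\big).
\end{equation}
Now apply $\su_1^{-1}\partial_c$ to \eqref{eqn:key}. Since $\partial_cC_{ab\nu}=\partial_\nu C_{abc}$, and this vanishes unless $s_\nu=s_a=s_b$, we get
$$
P_{ab|c}=\frac{s_a+s_b}{2}\big(G_{abc}-V(C_{abc})\big).
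$$
The last factor is symmetric in $a,b,c$. Hence the right side of \eqref{eqn:Lie} equals
$$
V(C_{abc})+s_c^2\big(G_{abc}-V(C_{abc})\big)=G_{abc},
$$
as required.
\end{proof}

\subsubsection{The formal Frobenius manifold}

\begin{theorem}\label{thm:Frob}
The pairing $h$ and the potential $F$ make $\hH_1$ a semi-simple formal Frobenius manifold over $\Lambda[\epsilon]$, with unit $\one$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:closed} and Proposition \ref{prop:trivial}, $\star$ is associative. If $(\xi_a)$ is a basis of orthogonal idempotents for $\circ$, then the $\Theta(\xi_a)$ are orthogonal idempotents for $\star$. They form a basis because they agree with the $\xi_a$ modulo $\epsilon$. Finally, $\one$ has constant coefficients and $\one(G)=0$, so $\one\star\xi=\one\circ\xi=\xi$.
\end{proof}

The associativity of $\star$ is the WDVV equation for $F$, so we have also proved \cite[Proposition 1.5]{YZ}.

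\begin{remark}\label{rmk:CKS}
By \eqref{eqn:QDE}, $W^{(d)}$ solves the equation $z\,\partial_a\partial_bx=(\partial_a\circ\partial_b)x$ at $z=\su_1/d$. The function $e^{dt^o}$ solves it at $z=-\su_1/d$. Thus $G$ is a sum of products of solutions at opposite values of $z$, like the contour integrals in \cite{CKS05}, and $V$ is the analogue of the change of coordinates in \cite[Section 3]{CKS05}.
\end{remark}

\subsection{A flat formal $F$-manifold structure}\label{sect:FStr}

\subsubsection{A counterexample}
Let $X$ be the total space of $\cO_{\bP^1}(-1)^{\oplus2}$. Place $L$ on a non-compact invariant line through $p_1$ so that the zero section has weight $\su_2$ at $p_1$. The weights at $p_2$ are then $-\su_2$, $\su_1+\su_2$, $-\su_1$, and Assumption \ref{assump:f} reads $f\ne0,-1$. Let $Q$ be the Novikov variable of the zero section.

\begin{proposition}\label{prop:counter}
For the vector potential \eqref{eqn:YZvector}, the coefficient of $Q\sX_0^2$ in
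\begin{equation}\label{eqn:defect}
\sum_\mu\big(\partial_1\partial_\mu F^o\cdot\partial_2\partial_2F^\mu-\partial_2\partial_\mu F^o\cdot\partial_1\partial_2F^\mu\big)
\end{equation}
at $t=0$ is $(f+1)^2/(f\su_1)^2$. In particular, \eqref{eqn:oriented} fails for $(i,j,k,l)=(1,o,2,2)$.
\end{proposition}

\begin{proof}
Only $\mu=1,2$ contribute. By \eqref{eqn:QDE}, the sum
$$
\sum_\mu\partial_i\partial_\mu W^{(d)}\,h^{\mu\mu}C_{\mu kl}=\frac{d}{\su_1}(\partial_i\circ\partial_k\circ\partial_l)\,W^{(d)}
$$
is symmetric in $i,k$, so the terms of \eqref{eqn:defect} that involve $F_0$ cancel. Write $U=W^{(1)}$, with subscripts for derivatives. The coefficient of $\sX_0^2$ in what remains is
\begin{equation}\label{eqn:defect2}
\sum_{\mu=1}^2h^{\mu\mu}\big(U_{1\mu}U_{22\mu}-U_{2\mu}U_{12\mu}\big).
\end{equation}

We compute $U$ modulo $Q^2$. The space $\Mbar_{0,1}(X,1)=\bP^1$ is unobstructed and $\psi|_{p_1}=-\su_2$, so $\inner{[p_1]/(z-\psi)}_{0,1,1}=\Delta_1/(\su_2(z+\su_2))$. Moreover, $t=t^1\cdot1+\su_2^{-1}(t^1-t^2)H$, where $H=-\su_2\phi_2$ is the class of the fiber over $p_2$. The string and divisor equations give
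$$
J(z)=e^{t^1/z}\Big(z-Q\,e^{(t^1-t^2)/\su_2}\,\frac{\su_1(\su_1+\su_2)}{z+\su_2}\Big)+O(Q^2).
$$
Since $D_1=\pm1/\su_1$,
$$
U=\pm e^{t^1/\su_1}\big(1-Q\,e^{(t^1-t^2)/(f\su_1)}\big)+O(Q^2).
$$
In particular $U_2=O(Q)$, so modulo $Q^2$ only the term $h^{11}U_{11}U_{122}$ of \eqref{eqn:defect2} survives. At $t=0$, it equals
\[
-f(f+1)\su_1^3\cdot\frac1{\su_1^2}\cdot\Big(-Q\,\frac{f+1}{f^3\su_1^3}\Big)=Q\,\frac{(f+1)^2}{f^2\su_1^2}.\qedhere
\]
\end{proof}

\begin{remark}
The identity of \cite[Proposition 4.4]{YZ} that fails here is (IIb), which is quadratic in the disk potential. Yu and Zong do not use it for Theorem \ref{thm:main}, where such terms are killed by $\epsilon^2=0$.
\end{remark}

\subsubsection{The corrected vector potential}

\begin{definition}\label{def:vector}
Let $\sfb=\sum_{d>0}\sX_0^d\,\sfb_d/d$ and $\sfb'=\sum_{d>0}\sX_0^d\,\sfb_d$. For $\lambda\in\bC$, let $\corr{\cdots}_\lambda$ be the double bracket with $t$ replaced by $t+\lambda\sfb$, restricted to $\su_2=f\su_1$. We set
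$$
F^i_\lambda=h^{ii}\corr{\phi_i}_\lambda\quad(i=1,\dots,m),\qquad F^o_\lambda=\corr{\sfb'}_\lambda.
$$
\end{definition}

Each coefficient of these series is a finite sum of invariants covered by Lemma \ref{lem:regular}, so the restriction is defined. We compare them with \eqref{eqn:YZvector} up to affine functions of $t$, which do not affect the product. For $\lambda=0$, we get \eqref{eqn:YZvector} with $G$ deleted. For $\lambda=1$, the terms with at most one insertion $\sfb_d$ give \eqref{eqn:YZvector}. The terms with $r\ge2$ such insertions are the localization contributions of genus-zero curves with $r$ boundary components (cf. \cite{FL13,Brini12}).

\begin{theorem}\label{thm:F}
For any $(X,L,f)$ as in Section \ref{sect:Geometry} and any $\lambda\in\bC$, the vector potential $(F^1_\lambda,\dots,F^m_\lambda,F^o_\lambda)$ makes $\hH_2$ a flat formal $F$-manifold without unit over $\Lambda$. Multiplication by $\partial_o$ is zero.
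\end{theorem}

\begin{proof}
The vector potential does not depend on $t^o$. Hence multiplication by $\partial_o$ is zero, there is no unit, and in \eqref{eqn:oriented} we may assume that $i,k,l,\mu\neq o$. Put $\alpha^j=h^{jj}\phi_j$ for $j\le m$ and $\alpha^o=\sfb'$. The left side of \eqref{eqn:oriented} is
$$
\sum_{\mu=1}^m\corr{\alpha^j,\phi_i,\phi_\mu}_\lambda\,h^{\mu\mu}\,\corr{\phi_\mu,\phi_k,\phi_l}_\lambda.
$$
This is symmetric in $i,k$ by the WDVV equation with descendants, evaluated as in Section \ref{sect:closedGW}.
\end{proof}

\appendix
\section{Deferred proofs}\label{appdx}

\subsection{Proof of Lemma \ref{lem:regular}}
Let $R$ be obtained from $\bC[\su_1,\su_2]$ by inverting all tangent weights at the fixed points. By Assumption \ref{assump:f}, it suffices to show that each decorated tree in the localization formula \cite{GP99,Liu13} contributes an element of $R$. Invariants of degree zero without any $\sfb_d$ equal $0$ or $1/\Delta_i$, so we exclude them.

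A \emph{flag} $\varphi$ at a vertex is either an incident edge or an insertion $\sfb_d$ at that vertex. It has a tangent weight $w$ and a degree $k$, which for $\sfb_d$ are $\su_1$ and $d$. Let $w'$ be one of the other two tangent weights at the fixed point, and put
$$
\omega_\varphi=\frac wk,\qquad\Pi_\varphi=\prod_{a=1}^{k-1}(kw'+aw).
$$
Replacing $w'$ by $-w-w'$ changes $\Pi_\varphi$ only by a sign. We claim that a nonzero contribution is a unit of $R$ times
\begin{equation}\label{eqn:tree}
\prod_{v}\Big(\prod_{\varphi\text{ at }v}\Pi_\varphi\Big)\Big(\sum_{\varphi\text{ at }v}\omega_\varphi^{-1}\Big)^{r_v+n_v-3},
\end{equation}
where the vertex $v$ carries $r_v\geq1$ flags and $n_v$ insertions $\phi_i$.

Each $\phi_i$ contributes $0$ or $1$. A vertex over $p_i$, stable or not, contributes
$$
\Delta_i^{r_v-1}\prod_\varphi\omega_\varphi^{-1}\cdot\Big(\sum_\varphi\omega_\varphi^{-1}\Big)^{r_v+n_v-3},
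$$
together with a factor $D_d$ for each $\sfb_d$. By \eqref{eqn:Dd}, $D_d$ is a unit times $\Pi_\varphi$.

It remains to split each edge factor between its two flags, as in the theory of the topological vertex \cite{LLLZ09}. Consider an edge of degree $k$ over a line with normal bundle $\cO(n)\oplus\cO(-n-2)$, where $n\ge-1$. At one end, let $w$ be the weight of the line and $w'$ that of $\cO(n)$. At the other end, these weights are $-w$ and $w'-nw$. The tangent bundle of the line contributes a unit. Put $x_b=w'+bw/k$. For $n\ge0$, the weights of $H^0(\cO(nk))$ are the $x_b$ with $-nk\le b\le0$, and those of $H^1(\cO(-(n+2)k))$ are the $-x_b$ with $-(n+1)k<b<k$. So the normal bundle contributes
$$
\pm\prod_{0<b<k}x_b\prod_{-(n+1)k<b<-nk}x_b.
$$
For $n=-1$ the same formula holds, with one product coming from each $H^1(\cO(-k))$. Up to powers of $k$, the two products are the $\Pi_\varphi$ of the two flags of the edge. This proves the claim.

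A negative exponent in \eqref{eqn:tree} requires either $r_v=1$, in which case the sum is a unit, or $r_v=2$ and $n_v=0$. In the latter case, let the two flags have weights $w,w'$ and degrees $k\ge k'$. The factor in question is $ww'/(kw'+k'w)$. If $w=w'$ or $k=k'$, its denominator is a nonzero multiple of a tangent weight, hence a unit. Otherwise, the denominator is the factor $a=k'$ of $\Pi_\varphi$ for the first flag. So the factor of each vertex in \eqref{eqn:tree} lies in $R$. \qed

\end{document}
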